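\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\x}{\boldsymbol x}
\newcommand{\y}{\boldsymbol y}
\newcommand{\z}{\boldsymbol z}
\newcommand{\cc}{\boldsymbol c}
\newcommand{\ze}{\boldsymbol\zeta}
\newcommand{\W}{\mathcal W}
\newcommand{\En}{\mathcal E}
\newcommand{\ld}{l^2_\downarrow}

\begin{document}
\title{The fixation time of the leader in the multiplicative coalescent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the last time at which the most massive component of a multiplicative coalescent is overtaken. For every initial state in $l^2$, we bound the upper tail of this time with an exponent of optimal order. Over the whole Aldous--Limic entrance boundary, we identify the limit of its distribution function, which proves a conjecture of Addario-Berry, Bhamidi and Sen. The centered fixation time is tight if and only if the two largest limiting weights are equal. When they differ, the initial leader is never overtaken with probability bounded away from zero, which answers a question of the same authors. In the Brownian regime, which includes the Erd\H{o}s--R\'enyi process, the limit law has right tail $\exp(-(\frac4{27}+o(1))\lambda^3)$ and left tail $\exp(-(\frac34+o(1))\log^2\lambda)$.
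\end{abstract}
\maketitle

\section{Introduction}

When edges are added in uniformly random order to $n$ isolated vertices, a giant component appears after about $n/2$ steps \cite{ER}. Aldous \cite{A} showed that, in a window of width $n^{2/3}$ around this point, the rescaled component sizes evolve as the standard multiplicative coalescent. Aldous and Limic \cite{AL} then classified all the eternal versions of this process, including those that describe critical graphs with heavy-tailed degrees.

\medskip\noindent{\bf Leader problem:}
Erd\H{o}s proposed to regard the components as runners in a race led by the largest one. {\L}uczak \cite{Lu} proved that the lead changes hands for the last time at step $n/2+O_P(n^{2/3})$; see also \cite{EL} on earlier changes, and \cite{BK} for nonrigorous predictions. Addario-Berry, Bhamidi and Sen \cite{ABS}, motivated by minimal spanning trees, extended {\L}uczak's tightness result to all coalescents with a Brownian limit. For a class of power-law weights they proved tightness from above, and showed that tightness from below can fail. They also conjectured the limit of the distribution function in both regimes. To our knowledge, theirs are the strongest earlier results on the fixation time.

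\medskip\noindent{\bf Aim of this paper:}
We remove all hypotheses from tightness from above and make it quantitative. We prove the conjecture for the whole entrance boundary, and decide exactly when two-sided tightness holds there. Finally, we find the logarithmic asymptotics of both tails of the Brownian limit law.

\subsection{The multiplicative coalescent}
Let $\ld$ be the set of nonzero, nonnegative, nonincreasing, square-summable sequences, with the $l^2$ metric. Put $\sigma_r(\x)=\sum_ix_i^r$. Take independent rate one Poisson processes $\mathcal P_{ij}$, $i<j$. The graph $G(\x,t)$ has one edge $ij$ for each point of $\mathcal P_{ij}$ in $[0,tx_ix_j]$. The mass of a component is the sum of the weights $x_i$ of its vertices. The ranked masses $\x(t)=(x_1(t),x_2(t),\dots)$ form the multiplicative coalescent started from $\x$.

A component of maximal mass is a \emph{leader}, and its vertices are said to \emph{lead}. Set
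\[
L(\x)=\inf\{s\ge0:\text{some vertex leads at all times }t\ge s\},
\]
\[
p(\x)=\pr(\text{some vertex leads at all times }t\ge0).
\]
Thus $L$ is the fixation time of \cite{ABS}, and $1-p(\x)$ is the probability that a change of leader occurs in $G(\x,\cdot)$.

The limit theorems concern vectors $\x^{(n)}$ of finite length that satisfy the hypothesis of \cite{AL}.

\medskip\noindent{\bf Condition E.}
As $n\to\infty$,
\[
\sigma_2(\x^{(n)})\to0,\qquad
\frac{x_i^{(n)}}{\sigma_2(\x^{(n)})}\to c_i\quad(i\ge1),\qquad
\frac{\sigma_3(\x^{(n)})}{\sigma_2(\x^{(n)})^3}\to\kappa+\sigma_3(\cc)<\infty,
\]
where either $\kappa>0$, or $\kappa=0$ and $\cc\notin l^2$.

\medskip
Condition I of \cite{ABS} is the case $\kappa=1$, $\cc=0$. Their Condition II is the case $\kappa=0$, $c_i\asymp i^{-\alpha}$ with $1/3<\alpha<1/2$. We write $t_\lambda=1/\sigma_2(\x^{(n)})+\lambda$. Under Condition E, $\x^{(n)}(t_\lambda)$ converges in law to $\ze(\lambda)$, where $\ze$ is the eternal coalescent with parameters $(\kappa,0,\cc)$; see Section~\ref{sec:known}.

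\section{Main results}

The first theorem makes no assumption on the weights. For $t>1/\sigma_2(\x)$, let $v$ be the unique positive solution of $t\sum_ix_i(1-e^{-vx_i})=v$, and define
\[
I(\x,t)=\sum_i vx_i(1-e^{-vx_i})^2,\qquad N(\x)=\frac{\sigma_2(\x)^3}{\sigma_3(\x)^2}\ge1 .
\]
For $n$ equal weights, $N(\x)=n$.

\begin{thm}\label{thm:bound}
There is an absolute constant $C$ such that, for all $\x\in\ld$, $\eps>0$ and $t=(1+\eps)/\sigma_2(\x)$,
\[
\pr(L(\x)>t)\le C\exp\Big(-\frac{I(\x,t)}{C}\Big)\le C\exp\Big(-\frac{N(\x)\min(\eps,\eps^3)}{8C}\Big).
\]
In particular, $\pr\big(L(\x)>1/\sigma_2+\lambda\sigma_3^{2/3}/\sigma_2^2\big)\le Ce^{-\lambda/(8C)}$ for all $\lambda\ge1$.
\end{thm}

Now define
\[
F(\lambda)=\E\,p(\ze(\lambda))=\pr\big(\text{no change of leader occurs in }G(\ze(\lambda),\cdot)\big).
\]

\begin{thm}\label{thm:limit}
Under Condition E, $\pr(L(\x^{(n)})\le t_\lambda)\to F(\lambda)$ for every $\lambda\in\mathbb R$. The function $F$ is continuous and nondecreasing, and $F(+\infty)=1$.
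\end{thm}

Under Conditions I and II, this convergence is \cite[Conjecture 2.6]{ABS}. The limit law may have an atom at $-\infty$. The next theorem says when it does, and what the atom means.

\begin{thm}\label{thm:dich}
Under Condition E, $\pr(L(\x^{(n)})=0)\to F(-\infty)$, and $F(-\infty)>0$ if and only if $c_1>c_2$. Consequently, $L(\x^{(n)})-1/\sigma_2(\x^{(n)})$ is tight if and only if $c_1=c_2$, and in that case it converges in distribution.
\end{thm}

The case $c_1>c_2$ answers the question in \cite[Remark 2]{ABS} affirmatively. The case $c_1=c_2$ contains \cite[Theorem 2.1]{ABS}, and shows that heavy tails do not by themselves prevent tightness. It also shows that \cite[Theorem 2.5(c)]{ABS} requires the hypothesis $c_1>c_2$ of its discrete counterpart.

\begin{thm}\label{thm:tails}
Let $\kappa=1$ and $\cc=0$. As $\lambda\to\infty$,
\[
\log\big(1-F(\lambda)\big)\sim-\frac4{27}\lambda^3
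\qquad\text{and}\qquad
\log F(-\lambda)\sim-\frac34\log^2\lambda .
\]
\end{thm}

\begin{rem}
Take $n$ weights equal to $n^{-2/3}$. The distinct edges arrive in uniform order, and there are $n/2+\lambda n^{2/3}/2+O_P(\sqrt n)$ of them at time $t_\lambda$. So the step $L_n$ at which the leader of the Erd\H{o}s--R\'enyi process fixates satisfies $\pr(L_n\le n/2+un^{2/3})\to F(2u)$, with $F$ as in Theorem~\ref{thm:tails}.
\end{rem}

\begin{rem}
Equal weights show that neither branch of the exponent $N\min(\eps,\eps^3)$ can be improved in order. For the cubic branch, use Theorem~\ref{thm:tails}. For $\eps\ge1$, the graph is still empty at time $t$ with probability $e^{-(1+\eps)(n-1)/2}$. The next three edges then change the leader with probability of order $1/n$.
\end{rem}

\section{Preliminaries}

\subsection{Notation}
We write $i\leftrightarrow j$ if $i$ and $j$ are connected, and $\W_i$ for the mass of the component of $i$. The \emph{lead} of $i$ is
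\[
D_i=\W_i-\sup\{\W_j:j\not\leftrightarrow i\},\qquad\sup\emptyset=0 .
\]
Vertex $i$ leads exactly when $D_i\ge0$. In $G(\x,t)$ we write $\W_i(t)$ and $D_i(t)$. We abbreviate $\sigma_r(\x)$ to $\sigma_r$ when the vector is clear.

\subsection{Convergence of multiplicative coalescents}\label{sec:known}
By \cite[Proposition 5 and Lemma 20]{A}, $\x(\cdot)$ is a Markov process on $\ld$, the law of $\x(t)$ is weakly continuous in $\x$ (the Feller property), and
\begin{equation}\label{eq:incr}
\pr\big(\sigma_2(\x(t))>\sigma_2+\delta\big)\le t\sigma_2(\sigma_2+\delta)/\delta\qquad(\delta>0).
\end{equation}
If $t\sigma_2<1$, counting paths as in \cite[Lemma 4.5]{ABS} gives
\begin{equation}\label{eq:paths}
\pr(i\leftrightarrow j\text{ at time }t)\le\frac{tx_ix_j}{1-t\sigma_2}\quad(i\ne j),\qquad
\E\W_i(t)\le\frac{x_i}{1-t\sigma_2}.
\end{equation}

We use the following from \cite[Theorems 2--4, Propositions 7 and 14]{AL}. For each $(\kappa,\cc)$ as in Condition E, there is a multiplicative coalescent $(\ze(\lambda))_{\lambda\in\mathbb R}$ such that $\x^{(n)}(t_\lambda)\to\ze(\lambda)$ in law for every sequence satisfying the condition. For each $\lambda$, $\ze(\lambda)\notin l^1$ almost surely. Moreover, almost surely as $\lambda\to\infty$,
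\begin{equation}\label{eq:entrance}
\lambda\sigma_2(\ze(-\lambda))\to1,\qquad\lambda\zeta_i(-\lambda)\to c_i,\qquad\lambda^3\sigma_3(\ze(-\lambda))\to\kappa+\sigma_3(\cc).
\end{equation}

\subsection{Stability of the lead}
Part (a) of the next lemma is essentially \cite[Lemma 17]{A}.

\begin{lem}\label{lem:compare}
Let $\tilde G$ be obtained from a weighted graph $G$ by adding edges and increasing weights. Let $\z,\tilde\z\in\ld$ be the ranked component masses, and put $\Delta=\sigma_2(\tilde\z)-\sigma_2(\z)$.
\begin{enumerate}
\item[(a)] The partial sums of $\tilde\z$ dominate those of $\z$, and $\|\tilde\z-\z\|^2\le\Delta$.
\item[(b)] A component of $\tilde G$ of mass $\tilde w$ contains a component of $G$ of mass at least $\tilde w-\sqrt\Delta$.
\item[(c)] If $i$ has weight $x_i>0$ in $G$, then $0\le\tilde\W_i-\W_i\le\Delta/(2x_i)$ and $-\sqrt\Delta\le\tilde D_i-D_i\le\Delta/x_i$.
\end{enumerate}
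\end{lem}

\begin{proof}
Any $k$ components of $G$ lie in at most $k$ components of $\tilde G$, which gives the domination. Summation by parts gives $\langle\tilde\z,\z\rangle\ge\|\z\|^2$, and (a) follows.

Suppose a component of mass $\tilde w$ consists of components of $G$ with masses $w_1\ge w_2\ge\cdots$. Then $\sum w_k\le\tilde w$ and $\tilde w^2-\sum w_k^2\le\Delta$. The last left side is at least $(\tilde w-w_1)^2$, and at least $2w_k(\tilde w-w_k)$ for each $k$. This gives (b) and the first part of (c). The largest mass of a component avoiding $i$ increases by at most $\sqrt\Delta$, by (b). It decreases by at most $\tilde\W_i-\W_i$, since it can decrease only if such a component joins that of $i$. This proves (c).
\end{proof}

By \eqref{eq:incr}, $\sigma_2(\x(\cdot))$ is almost surely right-continuous at any fixed time. The same holds at the first arrival time of each edge $ij$: condition on that time, which is independent of the other edges. At all other times it is left-continuous, by monotone convergence. By Lemma~\ref{lem:compare}, $\W_i$ and $D_i$ share these properties. In particular, \emph{a vertex that leads at all rational times in $[0,T]$, $T\in\mathbb N$, leads throughout $[0,T]$}.

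\begin{lem}\label{lem:usc}
{\upshape(a)} For fixed $t$, almost surely, $L(\x)\le t$ if and only if some vertex leads throughout $[t,\infty)$. Hence $\pr(L(\x)\le t)=\E\,p(\x(t))$.

{\upshape(b)} Suppose $\y^n\to\y$ in $\ld$ and $y_i>0$. Then the lead $D_i^n(t)$ in $G(\y^n,t)$ converges in probability to the lead $D_i(t)$ in $G(\y,t)$.

{\upshape(c)} The function $p$ is upper semicontinuous on $\ld$.
\end{lem}

\begin{proof}
(a) Suppose $L\le t$. For each $h>0$, some leader at time $t+h$ stays in the lead forever. By right-continuity and Lemma~\ref{lem:compare}(b), for small $h$ it contains one of the finitely many leaders at time $t$. One of these occurs along a sequence $h\downarrow0$, and its vertices lead throughout $[t,\infty)$. The converse is trivial.

(b) Both graphs are contained in $G(\y^n\vee\y,t)$, and $\y^n\vee\y\to\y$. By the Feller property, the sums of squared masses of the three graphs have the same limit law. Since one of these sums dominates the other two, the differences tend to $0$ in probability. Apply Lemma~\ref{lem:compare}(c).

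(c) Let $y_1=\dots=y_r>y_{r+1}$. For large $n$, only the vertices $1,\dots,r$ can lead in $G(\y^n,0)$. So for every finite set $Q$ of times, (b) gives
\[
\limsup_np(\y^n)\le\pr\Big(\max_{i\le r}\min_{t\in Q}D_i(t)\ge0\Big).
\]
The right side decreases to $p(\y)$ as $Q$ increases to $\mathbb Q_+$.
\end{proof}

\subsection{A construction by a queue}
Let $\x$ have finite length, and let $\xi_i$ be independent exponential variables with rates $x_i$. Customer $i$ arrives at a single server at the instant $\xi_i$ and needs service $tx_i$. Let $\Pi_t$ be the partition of the customers into busy periods, taken to be closed intervals. A block of mass $w$ has a busy period of length $tw$.

The following representation is due to Limic \cite{Li} and to Martin and R\'ath \cite{MR}, and goes back to ideas of Armend\'ariz and Uribe Bravo. We recall a proof because we need partitions as well as masses.

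\begin{lem}\label{lem:queue}
The process $(\Pi_t)_{t\ge0}$ has the law of the component partition of $(G(\x,t))_{t\ge0}$.
\end{lem}

\begin{proof}
For $B\in\Pi_t$, let $w_B$ be its mass and $\eta_B$ the total idle time before it. For $i\in B$, let $r_i$ be $\xi_i$ minus the start of the busy period. The pair $(\Pi_t,r)$ determines $(\Pi_s)_{s\le t}$. Given this pair, the $\eta_B$ range over all distinct positive values, and the change of variables has unit Jacobian. Also,
\[
\sum_ix_i\xi_i=\sum_Bw_B\eta_B+t\sum_{\{B,B'\}}w_Bw_{B'}+\sum_ix_ir_i .
\]
So, given the past, the $\eta_B$ are independent exponentials with rates $w_B$. The partition $\Pi_{t+s}$ is produced by the queue with arrivals $\eta_B$ and services $sw_B$. Hence $\Pi$ is a Markov chain, in which $B$ and $B'$ merge at rate
$\lim_{s\downarrow0}s^{-1}\pr(-sw_{B'}\le\eta_{B'}-\eta_B\le sw_B)=w_Bw_{B'}$.
\end{proof}

\section{Proof of Theorem \ref{thm:bound}}

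We first assume that $\x$ has finite length. Put
\[
A(u)=\sum_ix_i\ind_{\{\xi_i\le u\}},\qquad m(u)=\E A(u),\qquad R=A-m,
\]
\[
g(u,a)=m(u)+m(a)-m(u+a)=\sum_ix_i(1-e^{-ux_i})(1-e^{-ax_i}).
\]
The function $g$ is symmetric and increasing, and $g(u,\theta a)\le\theta g(u,a)$ for $\theta\ge1$. The idea is that a weak form of concavity of $A$ excludes changes of leader at all late times simultaneously. The mean $m$ is concave, and $g$ measures the room left for fluctuations.

\begin{lem}\label{lem:crit}
Suppose that $\Pi_t$ has a busy period longer than $u_0$, and that
\begin{equation}\label{eq:crit}
A(a+h)-A(a-)<h\inf_{s\in[h,2h]}\frac{A(s)}s\qquad\text{for all }a\ge h>u_0 .
\end{equation}
Then $L\le t$.
\end{lem}

\begin{proof}
Suppose a leader is overtaken at a time $\tau>t$, and let $h=\tau x_1(\tau-)>u_0$. Then $\Pi_\tau$ has two busy periods of length at least $h$. The later one starts at some $a\ge h$, and $\tau(A(a+h)-A(a-))\ge h$. By \eqref{eq:crit}, for $\tau'<\tau$ close to $\tau$ we have $\tau'A(s)>s$ on $[h,2h]$. So $\Pi_{\tau'}$ has a busy period of length at least $h>\tau'x_1(\tau-)$, which is impossible.
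\end{proof}

\begin{lem}\label{lem:conc}
For $u,a>0$ and $0<\delta\le1$,
\begin{align*}
\pr\big(|R(u)|>\delta g(u,u)\big)&\le2e^{-\delta^2ug(u,u)/4},\\
\pr\Big(\sup_{s\in[a,a+u]}|R(s)-R(a)|>\delta g(u,a)\Big)&\le4e^{-\delta^2ag(u,a)/8}.
\end{align*}
\end{lem}

\begin{proof}
We symmetrize, as in \cite[Lemma 6.4]{ABS}. Let $\beta=\delta/2$. For $y\ge0$,
\[
2e^{-y}(\cosh\beta y-1)\le\beta^2(1-e^{-y})^2\le\beta^2y(1-e^{-y}).
\]
Subtracting an independent copy and using Jensen's inequality gives
\[
\E e^{\pm\beta uR(u)}\le\prod_i\big(1+2e^{-ux_i}(1-e^{-ux_i})(\cosh\beta ux_i-1)\big)\le e^{\beta^2ug(u,u)} .
\]
Let $Z$ be the supremum in the second claim, and let $\epsilon_i$ be independent random signs. By symmetrization, followed by L\'evy's maximal inequality conditionally on $\xi$,
\begin{align*}
\E e^{\beta aZ/2}&\le\E\exp\Big(\beta a\sup_{s\le a+u}\Big|\sum_i\epsilon_ix_i\ind_{\{a<\xi_i\le s\}}\Big|\Big)\\
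&\le4\prod_i\big(1+e^{-ax_i}(1-e^{-ux_i})(\cosh\beta ax_i-1)\big)\le4e^{\beta^2ag(u,a)/2}.
\end{align*}
Both claims now follow from Markov's inequality.
\end{proof}

\begin{proof}[Completing the proof of Theorem \ref{thm:bound}]
Recall that $m(v)/v=1/t$ and $I=I(\x,t)=vg(v,v)$. Set $u_0=v/4$ and $\delta=1/30$. Consider the event that, for all $u=2^ju_0$ with $j\ge0$ and all integers $k\ge1$,
\[
|R(u)|\le\delta g(u,u),\qquad\sup_{s\in[ku,(k+1)u]}|R(s)-R(ku)|\le\delta g(u,ku).
\]
Since $ku\,g(u,ku)\ge k2^jI/64$, Lemma~\ref{lem:conc} bounds the probability that this event fails by
\[
\min\Big\{1,\ \sum_{j\ge0,\,k\ge1}6e^{-\delta^2k2^jI/512}\Big\}\le Ce^{-I/C}.
\]
We check the hypotheses of Lemma~\ref{lem:crit} on the event. For $s\in[u_0,2u_0]$, concavity gives
\[
\frac{m(s)}s-\frac1t\ge\frac{m(2u_0)}{2u_0}-\frac{m(4u_0)}{4u_0}=\frac{g(2u_0,2u_0)}{4u_0}>\frac{2\delta g(u_0,u_0)}{u_0}\ge\frac{|R(s)|}s .
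\]
Thus $tA(s)>s$ on $[u_0,2u_0]$, and $\Pi_t$ has a busy period longer than $u_0$.

Next let $a\ge h>u_0$ and $s\in[h,2h]$. Then
\[
\frac{hm(s)}s-\big(m(a+h)-m(a)\big)\ge\frac{m(2h)}2-m(h)+g(h,a)\ge\frac{g(h,a)}2 .
\]
Choose $u=2^ju_0$ with $u<h\le2u$, and $k\ge1$ with $ku<a\le(k+1)u$. Since $s\in[u,4u]$, we have $|R(s)|\le7\delta g(u,u)$. Since $a+h\le(k+3)u$,
\[
|R(a+h)-R(a-)|\le\delta\big(2g(u,ku)+g(u,(k+1)u)+g(u,(k+2)u)\big)\le7\delta g(u,ku).
\]
The two errors total at most $14\delta g(h,a)<g(h,a)/2$, so \eqref{eq:crit} holds. This proves the first inequality for $\x$ of finite length.

A general $\x$ is the limit of its truncations $\x^{[n]}$, and $I(\x^{[n]},t)\uparrow I(\x,t)$. Lemma~\ref{lem:usc} and the Feller property give $\pr(L(\x)>t)\le\liminf_n\pr(L(\x^{[n]})>t)$. So the inequality holds on all of $\ld$.

It remains to bound $I$ from below. Put $y_i=vx_i$, $S_r=\sum y_i^r$ and $\bar\eps=\eps/(1+\eps)$, so that $N=S_2^3/S_3^2$. By the definition of $v$,
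\[
M:=\sum y_i(1-e^{-y_i})=\frac{S_2}{1+\eps},\qquad J:=\sum y_i(y_i-1+e^{-y_i})=\bar\eps S_2 .
\]
Clearly $I\le M$ and $J\le S_3$. The inequality $y-1+e^{-y}\le y(1-e^{-y})$ and Cauchy--Schwarz give $J^2\le S_3I$. Therefore
\[
N\bar\eps^{\,3}=\frac{J^3}{S_3^2}\le I,\qquad N\eps\bar\eps^{\,3}=\frac{J^4}{S_3^2M}\le I .
\]
Using the first bound for $\eps\le1$ and the second for $\eps\ge1$, we get $I\ge N\min(\eps,\eps^3)/8$. For the last assertion of the theorem, take $\eps=\lambda N^{-1/3}$.
\end{proof}

\section{Proof of Theorem \ref{thm:limit}}

We show that $p$ is continuous at every state of infinite total mass. The obstacle is that a rival might draw level with the leader without passing it. The first lemma is the tool for excluding this.

\begin{lem}\label{lem:tie}
If $\y\in\ld\setminus l^1$ and $y_1=y_2$, then $p(\y)=0$.
\end{lem}

\begin{proof}
Let $i\ne j$ be any two vertices of maximal weight. Let $E_{ij}$ be the event that $\W_j(t)>\W_i(t)$ for arbitrarily small $t>0$. It suffices to show that $\pr(E_{ij})=1$. This event belongs to the germ $\sigma$-field at $0$ of the Poisson processes, which is trivial. By symmetry, $\pr(E_{ij})=\pr(E_{ji})$. So we need only show that, almost surely, $\W_i$ and $\W_j$ do not agree on any interval $(0,\delta)$.

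Delete $i$ from $G(\y,1)$. The components of the remaining graph have finite masses with infinite sum. By Borel--Cantelli, for each $\delta\in(0,1)$, infinitely many of them receive their first edge from $i$ during $(0,\delta)$. Each such edge joins $i$ to a vertex to which it was not yet connected, so $\W_i$ jumps. For small $\delta$ we have $i\not\leftrightarrow j$ at time $\delta$, by right-continuity at $0$. Since edges arrive one at a time, $\W_j$ does not jump at these instants.
\end{proof}

\begin{prop}\label{prop:cont}
The function $p$ is continuous at every $\y\in\ld\setminus l^1$.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:usc}(c) and~\ref{lem:tie}, it suffices to prove lower semicontinuity when $y_1>y_2$. Let $E$ be the event that vertex $1$ always leads, so that $\pr(E)=p(\y)$. We claim that, almost surely on $E$,
\begin{equation}\label{eq:gap}
\inf\{D_1(t):t\in\mathbb Q\cap[0,T]\}>0\qquad\text{for every }T.
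\end{equation}
Apply the Markov property at the first time, in a finite set of rationals, at which $p(\y(t))<\eps$. Letting the set increase gives $\pr(E,\ \inf_{t\in\mathbb Q_+}p(\y(t))<\eps)\le\eps$. So this infimum is almost surely positive on $E$.

If \eqref{eq:gap} fails on $E$, then $y_1(t_k)-y_2(t_k)\to0$ along a bounded monotone sequence of rationals. By Lemma~\ref{lem:compare}(a), $\y(t_k)$ converges to some $\z\notin l^1$, and $z_1=z_2$. Upper semicontinuity and Lemma~\ref{lem:tie} then give $p(\y(t_k))\to0$. This proves \eqref{eq:gap}.

Let $\y^n\to\y$ and $\eps>0$. By Theorem~\ref{thm:bound} and the Feller property, there are $T\in\mathbb N$ and $K$ such that, for all $n$,
\[
\pr(L(\y^n)>T)\le\eps,\qquad\pr\big(\sigma_2(\y^n(T))>K\big)\le\eps .
\]
By \eqref{eq:gap}, there is $\delta>0$ such that $D_1>\delta$ on $\mathbb Q\cap[0,T]$ with probability at least $p(\y)-\eps$. Let $H_n$ be the event that $D_1^n>\delta$ on the grid $\{0,1/k,2/k,\dots,T\}$. For each $k$, Lemma~\ref{lem:usc}(b) gives $\liminf_n\pr(H_n)\ge p(\y)-\eps$.

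Let $\tau$ be the first time in a finite set $Q\subset\mathbb Q\cap[0,T]$ at which $D_1^n<0$. If $\tau$ exists and $H_n$ holds, then $\sigma_2(\y^n(\cdot))$ increases by more than $\delta y_1^n$ during $[\tau,\tau+1/k]$, by Lemma~\ref{lem:compare}(c). On $\{\sigma_2(\y^n(\tau))\le K\}$, such an increase has conditional probability $O(1/k)$ by \eqref{eq:incr}, uniformly in $n$ and $Q$. Take $k$ large and let $Q$ increase. We obtain
\[
\pr\big(H_n,\ D_1^n(t)<0\text{ for some }t\le T\big)\le2\eps .
\]
On $H_n\cap\{L(\y^n)\le T\}$, vertex $1$ lies in the unique leader at time $T$, and so it leads from then on. Hence $\liminf_np(\y^n)\ge p(\y)-4\eps$.
\end{proof}

\begin{proof}[Completing the proof of Theorem \ref{thm:limit}]
Since $\ze(\lambda)\notin l^1$, Proposition~\ref{prop:cont} gives
\[
\pr(L(\x^{(n)})\le t_\lambda)=\E\,p(\x^{(n)}(t_\lambda))\to\E\,p(\ze(\lambda)).
\]
So $F$ is nondecreasing, and $F(+\infty)=1$ by Theorem~\ref{thm:bound}. By \eqref{eq:incr} and Lemma~\ref{lem:compare}(a), $\ze$ is continuous in probability. Proposition~\ref{prop:cont} therefore shows that $F$ is continuous.
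\end{proof}

\section{Proof of Theorem \ref{thm:dich}}

Put $q=F(-\infty)$. By Theorem~\ref{thm:limit}, $\limsup_n\pr(L(\x^{(n)})=0)\le q$, and tightness is equivalent to $q=0$.

\subsection{The case $c_1=c_2$}
Suppose that $q>0$. We will use the near symmetry of the two heaviest vertices to show that $2q\le q$.

By Fatou's lemma, $\E\limsup_np(\ze(-n))\ge q$. So there is a realization of $\ze$ that satisfies \eqref{eq:entrance}, has $\ze(-n)\notin l^1$ for all $n$, and has $\limsup_np(\ze(-n))\ge q$. Pass to a subsequence and truncate each vector sufficiently far out. By Lemma~\ref{lem:tie} and Proposition~\ref{prop:cont}, we obtain deterministic vectors $\y=\y^{(n)}$ that satisfy Condition E with the same $(\kappa,\cc)$, and for which
\[
y_1>y_2,\qquad\liminf_np(\y)\ge q .
\]

Split vertex $1$ into a vertex $1$ of weight $y_2$ and a vertex $*$ of weight $y_1-y_2$. Call the new weights $\z$, and note that $\sigma_2(\z)\le\sigma_2(\y)$. Fix $\lambda>0$ and let $t=1/\sigma_2(\y)-\lambda$. We realize $G(\y,t)$ by identifying $1$ and $*$ in $G(\z,t)$. Let $\omega$ be the mass of the component of $*$ in $G(\z,t)$. Then, using \eqref{eq:paths},
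\[
\E\omega\le\frac{y_1-y_2}{\lambda\sigma_2(\y)}\to0,\qquad\|\y(t)-\z(t)\|\le2\omega,\qquad D_1^{\z}(t)\ge D_1^{\y}(t)-2\omega .
\]
Thus $(\y(t),\z(t),\omega)\to(\ze(-\lambda),\ze(-\lambda),0)$ in law. By Proposition~\ref{prop:cont}, $p(\y(t))-p(\z(t))\to0$ in probability. By upper semicontinuity and Lemma~\ref{lem:tie},
\[
\E\big[p(\y(t));\ y_1(t)-y_2(t)\le2\omega\big]\to0 .
\]
Vertex $1$ is the only initial leader for $\y$, and $D_1^{\y}(t)=y_1(t)-y_2(t)$ when it leads. Hence
\[
p(\y)\le\E\big[p(\y(t));D_1^{\y}(t)\ge0\big]\le\E\big[p(\z(t));D_1^{\z}(t)>0\big]+o(1).
\]
Vertices $1$ and $2$ are exchangeable in $G(\z,t)$, and both have a positive lead only if $1\leftrightarrow2$. So
\[
2p(\y)\le\E\,p(\z(t))+\pr\big(1\leftrightarrow2\text{ in }G(\z,t)\big)+o(1).
\]
By \eqref{eq:paths}, it follows that $2q\le F(-\lambda)+c_2^2/\lambda$. Letting $\lambda\to\infty$ gives $2q\le q$, a contradiction. Thus $q=0$.

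\subsection{The case $c_1>c_2$}
We drop the superscript $(n)$ and write $a_i=x_i/\sigma_2$. Choose $K$ and $\eta>0$ such that, for all large $n$,
\[
\sum_ia_i^3\le K,\qquad\frac{a_1-\eta}{1+\eta}\ge a_2+2\eta .
\]
In this subsection, $C$ denotes constants depending only on $K$ and $\eta$.

\begin{lem}\label{lem:sub}
For large $n$ and $1\le\lambda\le1/\sigma_2$, with probability at least $1-C\lambda^{-1/3}$, both of the following hold at time $t=t_{-\lambda}$:
\begin{enumerate}
\item[(i)] $\W_1(t)\ge(a_1-\eta)/\lambda$;
\item[(ii)] after vertex $1$ is deleted, every component has mass at most $(a_2+\eta)/\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\rho=1-t\sigma_2=\lambda\sigma_2$.

(i) By breadth-first exploration from vertex $1$, $\W_1(t)$ has the law of the first zero of
\[
X(s)=x_1+\sum_{j\ge2}x_j\ind_{\{\xi_j\le ts\}}-s .
\]
Let $s_1=(a_1-\eta)/\lambda$ and $u_1=ts_1\le a_1/(\lambda\sigma_2)$. Define
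\[
M(u)=\sum_{j\ge2}\big(x_j\ind_{\{\xi_j\le u\}}-x_j^2(\xi_j\wedge u)\big),\qquad Y=x_1^2+\sum_{j\ge2}x_j^2\ind_{\{\xi_j\le u_1\}} .
\]
Then $M$ is a martingale with $\E M(u)^2\le\sigma_3u$. Since $x_1-\rho s_1=\eta\sigma_2$, for $s\le s_1$ we have
\[
X(s)\ge\eta\sigma_2-\sup_{u\le u_1}|M(u)|-u_1Y .
\]
Doob's inequality gives $\E\sup_{u\le u_1}|M(u)|\le C\sigma_2\lambda^{-1/2}$. Also, $u_1\E Y\le u_1(x_1^2+\sigma_3u_1)\le C\sigma_2/\lambda$. So (i) fails with probability at most $C\lambda^{-1/2}$.

(ii) Consider the branching process in which an individual of mass $z$ has $\mathrm{Poisson}(tzx_j)$ children of mass $x_j$, independently over $j$. Its total mass $T_i$, started from mass $x_i$, stochastically dominates $\W_i(t)$. Near $\theta=0$ we have $\log\E e^{\theta T_i}=x_i\psi(\theta)$, where $\psi=\theta+t\sum_jx_j(e^{x_j\psi}-1)$. Differentiating, the first three cumulants of $T_i$ are $x_i$ times
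\[
\frac1\rho,\qquad\frac{t\sigma_3}{\rho^3},\qquad\frac{t\sigma_4}{\rho^4}+\frac{3t^2\sigma_3^2}{\rho^5}.
\]
Thus $\lambda T_i$ has mean $a_i$ and variance at most $Ka_i/\lambda$, and
\begin{equation}\label{eq:four}
\E\,\sigma_4(\x(t))\le\sum_ix_i\E T_i^3=\frac{\sigma_4}{\rho^4}+\frac{3t\sigma_3^2}{\rho^5}.
\end{equation}
Call $i\ge2$ heavy if $a_i>\lambda^{-1/3}$, and light otherwise. The $a_i$ of the heavy vertices sum to at most $K\lambda^{2/3}$. By Chebyshev's inequality, the probability that some heavy $i$ has $\lambda\W_i(t)>a_2+\eta$ is at most $C\lambda^{-1/3}$.

Now apply \eqref{eq:four} to the subgraph induced by the light vertices. This only increases $\rho$, so the right side is at most $\lambda^{-4}(K\lambda^{-1/3}+3K^2/\lambda)$. Hence this subgraph has a component of mass greater than $\eta/\lambda$ with probability at most $C\lambda^{-1/3}$. This proves (ii).
\end{proof}

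We interpolate along a geometric grid, as in the proof of \cite[Theorem 2.3]{ABS}. Because the errors in Lemma~\ref{lem:sub} are summable, the grid can reach time $0$. Fix $\lambda\ge1$ and apply the lemma at the distinct points $\lambda_k=\min\{(1+\eta)^k\lambda,1/\sigma_2\}$, $k\ge0$. Both $\W_1$ and the graph with vertex $1$ deleted increase with time. So, outside an event of probability $C\lambda^{-1/3}$, for every $k$,
\[
D_1(t)\ge\frac{a_1-\eta}{\lambda_{k+1}}-\frac{a_2+\eta}{\lambda_k}\ge\frac\eta{\lambda_k}\qquad\text{for }t_{-\lambda_{k+1}}\le t\le t_{-\lambda_k}.
\]
Let $E_n$ be the event that $D_1>0$ on $[0,t_{-\lambda}]$ and $D_1(t_{-\lambda})\ge\eta/\lambda$. We have shown that $\pr(E_n^c)\le C\lambda^{-1/3}$. By the Markov property,
\begin{equation}\label{eq:zero}
\pr(L=0)\ge\E\big[p(\x(t_{-\lambda}));E_n\big]\ge\pr(L\le t_{-\lambda})-C\lambda^{-1/3}.
\end{equation}
Letting $n\to\infty$ and then $\lambda\to\infty$ shows that $\pr(L=0)\to q$.

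Finally, fix $\lambda$ with $C\lambda^{-1/3}\le1/3$. By weak convergence, $\zeta_1(-\lambda)-\zeta_2(-\lambda)\ge\eta/\lambda$ with probability at least $2/3$. By \cite[Lemma 7.1]{ABS}, $p(\y)>0$ whenever $\y\in\ld\setminus l^1$ and $y_1>y_2$. So $\pr(p(\ze(-\lambda))>\beta)>1/2$ for some $\beta>0$. By Proposition~\ref{prop:cont}, the same holds for $\x(t_{-\lambda})$ when $n$ is large. The first inequality in \eqref{eq:zero} now gives $q\ge\beta/6>0$. \qed

\section{Proof of Theorem \ref{thm:tails}}

\subsection{Contested paths}
Let $\mathcal X$ be the space of continuous $f:[0,\infty)\to\mathbb R$ with $f(0)=0$ and $f(s)=o(s)$ at infinity, with norm $\sup_s|f(s)|/(1+s)$. Put
\[
w_{f,t}(s)=f(s)+ts-s^2/2,\qquad\En(f)=\frac12\int_0^\infty f'(s)^2\,ds,
\]
with $\En(f)=\infty$ unless $f$ is locally absolutely continuous. The \emph{excursions} of $w=w_{f,t}$ are the components of $\{s:w(s)>\min_{[0,s]}w\}$. Denote their lengths by $\ell_1(w)\ge\ell_2(w)\ge\cdots$.

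Let $B$ be a standard Brownian motion. By a theorem announced by Armend\'ariz and proved by Broutin and Marckert \cite{BM} (see also \cite{Li,MR}), we may take $\zeta_i(t)=\ell_i(w_{B,t})$ simultaneously for all $t\in\mathbb R$.

Call $[a,b]$ \emph{flat} if $w(a)=\min_{[0,b]}w$. Closures of excursions are flat, and so are initial segments of flat intervals. Call $w$ \emph{contested} if it has two flat intervals of length $\ell_1(w)$ with disjoint interiors. This includes the case $\ell_1(w)=0$.

Suppose $(f_n,t_n)\to(f,t)$ in $\mathcal X\times\mathbb R$, and write $w_n=w_{f_n,t_n}$. Then the following hold.
\begin{enumerate}
\item[(S1)] A compact subinterval of an excursion of $w$ lies in an excursion of $w_n$ for large $n$. In particular, $\liminf\ell_1(w_n)\ge\ell_1(w)$.
\item[(S2)] Flat intervals of $w_n$ of length at least a fixed $h>0$ stay in a bounded set. Their subsequential limits are flat for $w$.
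\end{enumerate}
For the boundedness, note that $a_n\to\infty$ implies both $w_n(a_n+h)-w_n(a_n)=-a_nh+o(a_n)$ and $w_n(a_n)\to-\infty$. The rest follows from locally uniform convergence. By (S1) and (S2), the set of $(f,t)$ for which $w_{f,t}$ is contested is closed.

\begin{lem}\label{lem:contest}
For every $\lambda\in\mathbb R$, $F(\lambda)\ge\pr(w_{B,t}\text{ is uncontested for all }t\ge\lambda)$.
\end{lem}

\begin{proof}
On this event, for each $T$ there is $\delta>0$ such that
\[
\zeta_2(t')<\zeta_1(t)\qquad\text{whenever }t,t'\in[\lambda,T],\ |t-t'|\le\delta .
\]
Otherwise there would be $t_n,t_n'\to t$ with $\zeta_2(t_n')\ge\zeta_1(t_n)$, and (S1) and (S2) would make $w_{B,t}$ contested.

Restricted to times in $\lambda+\mathbb Q_+$, the displayed property depends only on the masses at countably many times. So it has the same probability for the graph process $G(\ze(\lambda),\cdot)$. There it forces the component containing the leader at time $t$ to be the leader at time $t'\in[t,t+\delta]$. The initial leader therefore leads at all rational times, and hence always.
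\end{proof}

\subsection{The right tail}
Let $S_\tau f(s)=\tau^{-2}f(\tau s)$. Then
\[
w_{f,\tau t}(\tau s)=\tau^2w_{S_\tau f,t}(s),\qquad\En(S_\tau f)=\tau^{-3}\En(f),\qquad\|S_\tau f\|\le\|f\|/\tau\quad(\tau\ge1).
\]
Also, $S_\lambda B$ has the law of $\lambda^{-3/2}B$. By Schilder's theorem \cite[Theorem 1.3.27]{DS}, it satisfies the large deviation principle in $\mathcal X$ with speed $\lambda^3$ and rate function $\En$.

\begin{lem}\label{lem:energy}
If $w=w_{f,1}$ is contested, then $\En(f)\ge4/27$.
\end{lem}

\begin{proof}
We may assume $\En(f)<\infty$, so that $f'=w'+s-1$ almost everywhere. Let $Z$ be the set where $w$ equals its running minimum. Choose $r\in Z$ to the right of $1$ and of the two flat intervals. Let $U$ be the union of these two intervals and all the excursions in $[0,r]$. Its measure $u$ is at least $2\ell_1(w)$.

On an excursion $J$ we have $\int_Jw'=0$, so Cauchy--Schwarz gives
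\[
\int_Jf'^2\ge\frac1{|J|}\Big(\int_J(s-1)\,ds\Big)^2=\int_J(s-1)^2ds-\frac{|J|^3}{12}.
\]
Almost everywhere on $Z$ we have $w'\le0$, and hence $f'^2\ge(1-s)_+^2$. On the part of $Z$ in a flat interval, $w$ is constant. So $f'^2=(s-1)^2$ almost everywhere on $Z\cap U$. Finally, $\sum_{J\subset U}|J|^3\le\ell_1(w)^2u\le u^3/4$. Combining these bounds,
\[
\En(f)\ge\frac12\int_0^1(1-s)^2ds+\frac12\int_U(s-1)_+^2ds-\frac{u^3}{96}\ge\frac16+\frac{(u-1)_+^3}6-\frac{u^3}{96}.
\]
The right side is smallest at $u=4/3$, where it equals $4/27$.
\end{proof}

\noindent{\bf Upper bound.}
Let $\mathcal K$ be the set of $f$ for which $w_{f,t}$ is contested for some $t\ge1$. This set is closed. Indeed, if $f_n\to f$ and the corresponding times $t_n$ tended to infinity along a subsequence, then $S_{t_n}f_n\to0$ along it. This would make $w_{0,1}(s)=s-s^2/2$ contested, which it is not. By scaling and Lemma~\ref{lem:energy}, $\En\ge4/27$ on $\mathcal K$. So Lemma~\ref{lem:contest} gives
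\[
1-F(\lambda)\le\pr(S_\lambda B\in\mathcal K)\le\exp\big(-(4/27-o(1))\lambda^3\big).
\]

\noindent{\bf Lower bound.}
An \emph{arch} of length $b$ is a piece of path with increments $r(b-r)/2$, $0\le r\le b$. For small $\eps>0$, define $f$ by letting $w_{f,1}$ consist of the following pieces, in order:
\begin{itemize}
\item an arch of length $2/3+\eps$;
\item a segment of slope $-1$ and duration $\eps$;
\item an arch of length $2/3$, followed by an arch of length $2\eps$;
\item a final piece with derivative $1-s$.
\end{itemize}
We have $f'=-2/3+\eps/2$ on the first arch, $f'=2\eps$ on the second, and $f'=0$ on the final piece. The other pieces have duration $O(\eps)$ and bounded $f'$. So $\En(f)=4/27+O(\eps)$.

For $\delta>0$ small compared with $\eps$, the three longest excursions of $w_{f,1-\delta}$ and of $w_{f,1+\delta}$ have lengths, respectively,
\begin{equation}\label{eq:triples}
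\big(\tfrac23+\eps,\ \tfrac23,\ 2\eps\big)\qquad\text{and}\qquad\big(\tfrac23+2\eps,\ \tfrac23+\eps,\ 0\big),
\end{equation}
up to $O(\delta)$. For both paths, every nondegenerate flat interval lies in the closure of a single excursion. By (S1) and (S2), the six lengths are continuous at $f$. So, for small $\delta$, they are within $\eps/10$ of \eqref{eq:triples} on an open neighborhood $\mathcal O$ of $f$.

Suppose the masses of a graph process at times $(1-\delta)\lambda$ and $(1+\delta)\lambda$, divided by $\lambda$, are this close to \eqref{eq:triples}. Then the leader has changed. Indeed, if the new leader contained the old one, it would have no room for the old second or third component. Both would have to lie in the new second component, which is too small. Hence
\[
1-F((1-\delta)\lambda)\ge\pr(S_\lambda B\in\mathcal O)\ge\exp\big(-(\En(f)+o(1))\lambda^3\big).
\]
Letting $\delta\to0$ and then $\eps\to0$ proves the first assertion of Theorem~\ref{thm:tails}.

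\subsection{The left tail}
At time $-t$, the largest mass is typically about $6t^{-2}\log t$. Both bounds below measure the cost of keeping a single component above this level.

\medskip\noindent{\bf Upper bound.}
Fix $0<\gamma<3$ and let $b_k=2\gamma k^{-2}\log k$. We claim that, for some $\beta>0$ and all large $k$,
\begin{equation}\label{eq:small}
\pr(\zeta_1(-k)\le b_k)\le\exp(-k^\beta).
\end{equation}
Choose $\eta\in(0,1)$ with $(1+\eta)^3\gamma<3$. The interval $[0,\eta k]$ contains $k^{3-o(1)}$ disjoint intervals $[a,a+2b_k]$. Suppose that, for one of them,
\[
B(a+s)-B(a)>(1+\eta)ks\qquad\text{for all }s\in[\eta b_k,(1+\eta)b_k].
\]
Then $w_{B,-k}$ has an excursion longer than $b_k$. These events are independent. By scaling and the Cameron--Martin formula, each has probability at least
\[
\exp\big(-(1+\eta)^3k^2b_k/2-O(k\sqrt{b_k})\big)=k^{-(1+\eta)^3\gamma-o(1)}.
\]
This proves \eqref{eq:small}.

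By Theorem~\ref{thm:limit}, we may compute $F$ from $n$ equal weights. Rescale time so that each edge arrives at rate $1/n$. Then $\ze(-\mu)$ is the limit of the component sizes, divided by $n^{2/3}$, at time $1-\mu n^{-1/3}$. Let $X_v(s)$ be the number of vertices in the component of $v$ at time $s$. For $\eps\in[0,1]$, put
\[
\theta(\eps)=\log(1+\eps/2)-(1-\eps)\eps/2,\qquad\text{so that }\theta(0)=0\text{ and }\theta'(\eps)\ge3\eps/4 .
\]
Let $T_\eps$ be the total progeny of a $\mathrm{Poisson}(1-\eps)$ branching process. Since $1+\eps/2$ is a fixed point of $z\mapsto e^{\theta(\eps)+(1-\eps)(z-1)}$, induction on the number of generations gives $\E e^{\theta(\eps)T_\eps}\le1+\eps/2$.

Given the history of the component of $v$, the graph on the other vertices is unconditioned. So at time $s$ the process $X_v$ jumps at rate at most $X_v$, by an amount dominated by $T_{1-s}$. Let $\lambda$ be a large integer and $s_0=1-\lambda n^{-1/3}$. For $s_0\le s\le1$, set
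\[
Q_v(s)=\frac14\int_{s_0}^s(1-r)X_v(r)\,dr,\qquad Y(s)=\exp\big(\theta(1-s)X_v(s)+Q_v(s)\big).
\]
With $\eps=1-s$, the drift of $Y$ is at most $YX_v(-\theta'(\eps)+\eps/4+\eps/2)\le0$. Hence
\begin{equation}\label{eq:super}
\E\big[e^{Q_v(1)}-1\big]\le\E Y(s_0)-1\le\lambda n^{-1/3}/2 .
\end{equation}

Let $k_0=\lceil(\log\lambda)^{3/\beta}\rceil$. Suppose the leader does not change after $s_0$. Suppose also that, for each integer $k\in[k_0,\lambda]$, the largest component at time $1-kn^{-1/3}$ has more than $b_kn^{2/3}$ vertices. Then at least $\lambda^{-2}n^{2/3}$ vertices $v$ lead throughout $[s_0,1]$, and each of them satisfies
\[
Q_v(1)\ge Q:=\frac14\sum_{k=k_0}^\lambda(k-1)b_k\sim\frac\gamma4\log^2\lambda .
\]
Apply Markov's inequality to $\sum_v(e^{Q_v(1)}-1)$, use \eqref{eq:super}, and let $n\to\infty$. Together with \eqref{eq:small}, this gives
\[
F(-\lambda)\le\frac{\lambda^3}{e^Q-1}+\sum_{k\ge k_0}e^{-k^\beta}=\exp\big(-(\gamma/4+o(1))\log^2\lambda\big).
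\]
Now let $\gamma\uparrow3$.

\medskip\noindent{\bf Lower bound.}
We shift $B$ so that it satisfies an analogue of \eqref{eq:crit}. Fix $\gamma>3$. Choose $\eta\in(0,1)$ and $K>1$ with
\begin{equation}\label{eq:choice}
\sqrt\gamma\Big(\frac1{1+\eta}-\frac1{\sqrt K}\Big)>\sqrt{\tfrac32(2+\eta)} .
\end{equation}
For a function $V$, define
\[
\Gamma_V(h,a,s)=\frac hsV(s)-V(a+h)+V(a),\qquad a\ge h>0,\quad\eta h\le s\le(1+\eta)h .
\]
This is linear in $V$, and it vanishes when $V$ is linear. If $V$ is concave with $V(0)=0$, then $\Gamma_V\ge0$, with strict inequality if $V$ is strictly concave. For $V(s)=-s^2/2$ we have $\Gamma_V\ge ah/2$.

Let $\phi(s)=\sqrt{\gamma s\log(1/s)}$ on $[0,1/e]$, extended as a constant. This function is concave and nondecreasing. Let $\chi(s)=1-e^{-s}$.

\begin{lem}\label{lem:shift}
Almost surely, for all large $M$, the function $V(s)=B(s)+\phi(s)+M\chi(s)-s^2/2$ satisfies $\Gamma_V>0$ everywhere.
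\end{lem}

\begin{proof}
Since $\Gamma_\chi$ is continuous and positive, it suffices to show that for $M=0$ we have $\Gamma_V>0$ outside a compact set. For fixed $h_1>0$, we have $\Gamma_B=o(ah)$ as $a\to\infty$, uniformly in $h\in[h_1,a]$, because $B\in\mathcal X$. So it remains to treat small $h$, uniformly in $a$.

As $h\to0$, the law of the iterated logarithm gives $\sup_{[0,(K+1)h]}|B|=o(\phi(h))$. Also, $h\phi(s)/s\ge\phi(h)/(1+\eta)$. If $a\le Kh$, then
\[
\phi(a+h)-\phi(a)\le\phi(2h)-\phi(h)\le(\sqrt2-1)\phi(h).
\]
Since $\sqrt2-1<1/(1+\eta)$, we get $\Gamma_V>0$ for small $h$.

If $a>Kh$, then $\phi(a+h)-\phi(a)\le\phi(Kh)/K\le\phi(h)/\sqrt K$. Here we use L\'evy's modulus of continuity in the following form: almost surely, for all small $h$ and all $a\ge0$,
\[
B(a+h)-B(a)\le\sqrt{(2+\eta)h\log((1+a)/h)} .
\]
Indeed, by \cite[Lemma 1.2.1]{CR}, an increment of $B$ over a subinterval of $[0,T]$ of length at most $h$ exceeds $z\sqrt h$ somewhere with probability at most $C_\eps(T/h)e^{-z^2/(2+\eps)}$. Apply Borel--Cantelli with $T=2^j$, $h=(1+\eps)^{-k}$, $z^2=(2+2\eps)\log(T/h)$ and $\eps$ small.

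Write $a=bh^{-1/2}$, so that $(1+a)/h\le(1+b)h^{-3/2}$. Then
\[
B(a+h)-B(a)-\frac{ah}2\le\sqrt{\tfrac32(2+\eta)h\log(1/h)}+\sqrt h\Big(\sqrt{3\log(1+b)}-\frac b2\Big).
\]
The last bracket is bounded above, uniformly in $b$. By \eqref{eq:choice}, $\Gamma_V>0$ for small $h$.
\end{proof}

Fix a deterministic $M$ for which $\Gamma_V>0$ everywhere with probability at least $3/4$. Put $h_0=\lambda^{-2}$. Let $\mathcal G$ be the set of $f\in\mathcal X$ such that $w=w_{f,-\lambda}$ is positive on $[\eta h_0,(1+\eta)h_0]$ and has $\Gamma_w>0$ for all $h\ge h_0$.

If $f\in\mathcal G$ and $t\ge-\lambda$, then $w=w_{f,t}$ is uncontested. To see this, note that $h=\ell_1(w)\ge h_0$. If $w$ were contested, there would be $a\ge h$ with $w(a+h)\ge w(a)$. Then $\Gamma_w>0$ would give $w>0$ on $[\eta h,(1+\eta)h]$, and hence an excursion longer than $h$. By Lemma~\ref{lem:contest}, $F(-\lambda)\ge\pr(B\in\mathcal G)$.

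Let $\phi_\lambda$ equal $\phi$ on $[\eta h_0,\infty)$ and be linear on $[0,\eta h_0]$ with $\phi_\lambda(0)=0$. Put $k=\phi_\lambda+M\chi$. For $h\ge h_0$, the functional $\Gamma$ does not distinguish $\phi_\lambda$ from $\phi$. On $[\eta h_0,(1+\eta)h_0]$, the function $\phi$ is of order $\lambda^{-1}\sqrt{\log\lambda}$, while $\sup|w_{B,-\lambda}|=O_P(\lambda^{-1})$. So $\pr(B+k\in\mathcal G)\ge1/2$ for large $\lambda$.

The integral $\int k'\,dB$ has variance $2\En(k)$. The Cameron--Martin formula and Chebyshev's inequality therefore give
\[
\pr(B\in\mathcal G)=\E\Big[e^{-\int k'dB-\En(k)};\,B+k\in\mathcal G\Big]\ge\frac14\exp\Big(-\En(k)-2\sqrt{2\En(k)}\Big).
\]
Finally, $\phi'(s)^2\sim\gamma\log(1/s)/(4s)$ as $s\to0$, and the linear piece of $\phi_\lambda$ has energy $O(\log\lambda)$. Hence
\[
\En(k)\sim\frac\gamma{16}\log^2(1/h_0)=\frac\gamma4\log^2\lambda .
\]
Letting $\gamma\downarrow3$ completes the proof. \qed

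\end{document}
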